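# A short proof of the connected 0-extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Englert, Gupta, Krauthgamer, Räcke, Talgam-Cohen and Talwar proved that a graph with a $\beta$-decomposable metric can be randomly contracted onto any set of terminals with expected stretch $O(\beta\log\beta)$. We give a one-page, self-contained proof of the stronger bound $O(\beta)$. The analysis consists of one product of two probabilities and one geometric series. The same proof handles terminal decompositions. A separate short argument gives stretch $O(\log k/\log\log k)$ for arbitrary graphs with $k$ terminals, improving $O(\log k)$.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with edge lengths $\ell$ and shortest-path metric $d$. Let $K\subseteq V$ be a set of $k$ terminals, and write
$$h(x)=d(x,K).$$

A *retraction* is a map $f:V\to K$ that fixes every terminal. It is *connected* if every fibre $f^{-1}(t)$ induces a connected subgraph. Contracting the fibres then gives a minor $H_f$ of $G$ on the vertex set $K$. Each edge $tt'$ of $H_f$ is given length $d(t,t')$. A random retraction has *stretch* $\alpha$ if
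$$\mathbb E\,d_{H_f}(f(x),f(y))\le\alpha\,d(x,y)\qquad\text{for all }x,y\in V.$$
By summing along a shortest $x$–$y$ path, it suffices to prove
$$\mathbb E\,d(f(u),f(v))\le\alpha\,\ell(uv)\qquad\text{for every edge }uv.\tag{1}$$

We assume that lengths are positive. Zero-length edges can be contracted first. If this merges terminals, their common fibre is afterwards split into connected parts, one per terminal, which does not affect (1).

For $\beta\ge1$, the metric $d$ is *$\beta$-decomposable* if, for every $\Delta>0$, one can sample in polynomial time a partition of $V$ such that

- every part has diameter at most $\Delta$ in $d$, and
- any two vertices $x,y$ lie in different parts with probability at most $\beta\,d(x,y)/\Delta$.

### Previous results

Without the connectivity requirement, stretch $O(\beta)$ is due to Calinescu, Karloff and Rabani [2]; see also Lee and Naor [15]. For arbitrary graphs, again without connectivity, Fakcharoenphol, Harrelson, Rao and Talwar [8] obtained $O(\log k/\log\log k)$. By the integrality gap of Chen and Zhu [5], this cannot be improved to $O(\log^{1-\varepsilon}k)$.

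The main theorem of Englert et al. [7, Theorem 4.1] gives a *connected* retraction of stretch $O(\beta\log\beta)$. It implies their results on minor-based flow sparsifiers and on Steiner point removal in expectation. With further analyses they obtain $O(\hat\beta^2\log\hat\beta)$ for $\hat\beta$-terminal-decomposable metrics, and $O(\log k)$ for arbitrary graphs.

Filtser, Krauthgamer and Trabelsi [11] gave a simpler proof of the $O(\log k)$ bound, but not of the theorem for decomposable metrics. Lee, Mendel and Moharrami [14] adapted the construction of [7] using the stronger, padded, decompositions of planar graphs. The bound $O(\beta\log\beta)$ is still the one used in recent work [10], and I know of no simpler proof of it than the original.

### New results

**Theorem 1.** *If $d$ is $\beta$-decomposable, a connected retraction of stretch $O(\beta)$ can be sampled in polynomial time.*

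This is the main theorem of [7], under the same hypothesis and without the factor $\log\beta$. **Section 2 contains the whole proof and uses no outside result.**

In particular, the random minor $H_f$ never shrinks a distance between terminals, and it expands each by $O(\beta)$ in expectation. For $K_r$-minor-free graphs, the decompositions of Conroy and Filtser [6] have $\beta=O(\log r)$, so the stretch is $O(\log r)$.

The later sections are supplements. Section 3 deduces stretch $O(\hat\beta)$ for terminal decompositions. Section 4 proves the following.

**Theorem 2.** *In every graph with $k\ge3$ terminals, a connected retraction of stretch $O(\log k/\log\log k)$ can be sampled in polynomial time.*

Section 5 and the appendix contain standard arguments. They are included so that all three flow-sparsifier constructions announced in the abstract of [7] are proved here in full.

## 2. Proof of Theorem 1

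### The algorithm

Initially each terminal is labelled with itself, and all other vertices are unlabelled. Choose an integer $i_0$ such that $2^{i_0+2}$ is less than every edge length. Run rounds $i=i_0,i_0+1,\dots$, with fresh randomness in each, until every vertex $x$ has a label $f(x)$.

> **Block.** Draw a partition with $\Delta=\beta2^i$, and draw $\rho$ uniformly from $[2^i,2^{i+1}]$. For this round, block every edge that joins two different parts. Also block every edge that leaves the set $\{x:h(x)\le\rho\}$. We call these last edges the *fence*.
>
> **Flood.** For each terminal $t$ in turn: while an unblocked edge joins a vertex labelled $t$ to an unlabelled vertex, give that vertex the label $t$.

Labels spread along edges and never change, so $f$ is a connected retraction. Once $2^i\ge\operatorname{diam}(G)$, we use the partition $\{V\}$. Then nothing is blocked and the algorithm finishes. The number of rounds is therefore polynomial in the input size.

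### Three observations

**(A)** *An edge $e$ is blocked in round $i$ with probability at most $2\ell(e)/2^i$.*

The partition contributes at most $\ell(e)/2^i$. So does the fence, because $h$ changes by at most $\ell(e)$ along $e$.

**(B)** *If an edge has exactly one labelled end after round $i$, it was blocked in round $i$.*

Otherwise the flood would have crossed it.

**(C)** *If $x$ is labelled by the end of round $i$, then $h(x)\le2^{i+1}$ and $d(x,f(x))\le\beta2^{i+1}$.*

By induction, every vertex $y$ labelled before round $i$ has $h(y)\le2^i\le\rho$ and $d(y,f(y))\le\beta2^i$. A label spreading from $y$ stays inside the fence. It also stays inside the part of $y$, which has diameter at most $\beta2^i$. This gives both bounds.

### The stretch

Fix an edge $e=uv$ of length $\ell$. We may assume that $z=h(u)+h(v)$ is positive, since (1) is trivial for two terminals. Let $Q$ be the union of a shortest path from $u$ to $K$ and a shortest path from $v$ to $K$. Its total length is at most $z$. For $i>i_0$ define the event
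$$A_i:\quad e\text{ is blocked in round }i,\text{ and some edge of }Q\text{ is blocked in round }i-1.$$
The two rounds are independent, so (A) and a union bound over $Q$ give
$$\Pr[A_i]\le\frac{2\ell}{2^i}\cdot\frac{2z}{2^{i-1}}=\frac{8\ell z}{4^i}.$$

**Claim.** *If $f(u)\ne f(v)$, there is an $i$ such that $A_i$ occurs and both $u$ and $v$ are labelled by the end of round $i+1$.*

*Proof.* Let $j$ be the round in which the later of $u,v$ is labelled. By (C) the first two rounds label nothing, so $j\ge i_0+2$.

If both ends are labelled in round $j$, then $e$ is blocked in that round, since otherwise the flood that took one end would also take the other. In this case put $i=j$. If not, $e$ is blocked in round $j-1$ by (B), and we put $i=j-1$.

Either way, one of $u,v$ is unlabelled after round $i-1$. Its path in $Q$ ends at a terminal, so by (B) that path has an edge blocked in round $i-1$. $\square$

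For the index $i$ of the Claim, (C) gives $z\le2^{i+3}$ and $d(f(u),f(v))\le\ell+\beta2^{i+3}$. Hence
$$\mathbb E\,d(f(u),f(v))\le\ell+\sum_{i:\,2^i\ge z/8}\beta2^{i+3}\cdot\frac{8\ell z}{4^i}=\ell+64\beta\ell\sum_{i:\,2^i\ge z/8}\frac z{2^i}\le(1+1024\beta)\,\ell.$$
This is (1), and Theorem 1 is proved. $\blacksquare$

### Comparison with the original proof

Spreading labels inside partitions of doubling diameter, and exploiting the independence of the rounds, are ideas of [7]. The analysis there tracks both the round in which an edge is first touched and the round in which it is settled. It makes three different probability estimates, according to the gap between these rounds. It then treats the scales below the edge length separately and sums the remaining scales in two regimes.

Two changes remove this work. First, every separation is charged to the same kind of event $A_i$. This event mentions only blocked edges, not the state of the algorithm, and it treats long and short edges alike.

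Second, the fence prevents a vertex from being labelled too early. Without it, (C) would give only $h(x)\le\beta2^{i+1}$. The sum would then have about $\log\beta$ additional terms, each costing $O(\beta\ell)$. These terms are the first summation regime in [7], and the source of its factor $\log\beta$.

Cutting at a random distance from the terminals is a familiar device in 0-extension without connectivity [2, 8]. A related decomposition into rings appears in [3].

## 3. Terminal decompositions

Let $\hat\beta\ge1$. The $\hat\beta$-terminal-decomposability of [7] provides, for every $\Delta$, an efficiently samplable family of disjoint clusters with the following properties. The clusters have diameter at most $\Delta$ and cover $K$, though perhaps not $V$. For all $x,y$, the probability that some cluster contains $x$ but not $y$ is at most $\hat\beta\,d(x,y)/\Delta$.

**Corollary 3.** *Under this hypothesis, a connected retraction of stretch $O(\hat\beta)$ can be sampled in expected polynomial time.*

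*Proof.* Labels never cross the fence. So the proof of Theorem 1 is unchanged if round $i$ partitions only $N=\{x:h(x)\le2^{i+1}\}$, and the partition blocks only edges inside $N$. We construct such a partition with $\beta=4\hat\beta$.

Draw independent cluster families with $\Delta=4\hat\beta2^i$. Each family puts a given $x\in N$ in the cluster of its nearest terminal with probability at least $1/2$. Assign $x$ to its cluster in the first family that covers it. In expectation, $O(\log|V|)$ families cover all of $N$.

Two vertices $x,y\in N$ are separated only if the first family that covers either of them fails to put them in one cluster. This has probability at most
$$\frac{2\hat\beta\,d(x,y)/\Delta}{1/2}=\frac{d(x,y)}{2^i},$$
as required. $\blacksquare$

## 4. Arbitrary graphs: proof of Theorem 2

We use the exponentially shifted Voronoi cells of Miller, Peng and Xu [17], with reduced costs in place of lengths. The gain of $\log\log k$ comes from averaging over that many scales, an idea of [8]. As usual, we allow sampling of real random variables.

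Put
$$\eta=1+\tfrac12+\dots+\tfrac1k,\qquad s=\max\{1,\lfloor\tfrac15\log_2\eta\rfloor\},\qquad L=2^s.$$
Each of $L^4$, $\eta/s$ and $\eta/L$ is $O(\log k/\log\log k)$.

### The algorithm

All random choices below are independent.

1. Draw $\theta$ uniformly from $[0,1)$. For $x\notin K$, let $r(x)$ be $h(x)$ rounded down to the grid $\{L^{2(i+\theta)}:i\in\mathbb Z\}$. Put $r=0$ on $K$. A *layer* consists of all non-terminals with a given value of $r$.

2. Each layer draws $J$ uniformly from $\{1,\dots,s\}$ and sets $\mu(x)=r(x)/(2^JL)$ on its vertices.

3. For adjacent $x,y$ with $x\notin K$ and $r(y)\le r(x)$, create an arc $x\to y$ of cost
$$\frac{\ell(xy)+h(y)-h(x)}{\mu(x)}\ge0.$$
Let $w(x,t)$ be the least cost of a directed path from $x$ to $t$, or $\infty$ if there is none.

4. Each terminal $t$ draws an exponential variable $Z_t$ of mean $1$. Let $f(x)$ be the terminal that maximizes $Z_t-w(x,t)$, and let $\Phi(x)$ be the maximum value.

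Step 4 is one run of Dijkstra's algorithm. Write $M=\max_tZ_t$, so that $\mathbb EM=\eta$. A shortest path from $x$ to $K$ is a directed path of cost $0$. Therefore the maximizer is almost surely unique, and
$$0\le\Phi(x)\le M,\qquad w(x,f(x))\le M.\tag{2}$$

Terminals have no outgoing arcs, so $f$ is a retraction. Every vertex $y$ on a cheapest path from $x$ to $f(x)$ has $f(y)=f(x)$, since a better terminal for $y$ would also be better for $x$. So $f$ is connected.

### Distance to the assigned terminal

For non-terminals $x,y$, the definitions give
$$h(x)/L^4\le\mu(x)\le h(x)/L,\qquad \mu(y)\le\mu(x)/L\ \text{ if }r(y)<r(x).$$
Let $D(x)=d(x,f(x))$. Choose a cheapest path from $x$ to $f(x)$ by a fixed rule. Let $W(x)$ be the total cost of those of its arcs whose tails lie in the layer of $x$.

An arc $a\to b$ has length $h(a)-h(b)+\mu(a)\cdot\operatorname{cost}(a\to b)$. Summing along the path and using (2) gives the two bounds
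$$D(x)\le h(x)+\mu(x)M\le h(x)(1+M/L),\tag{3}$$
$$D(x)/\mu(x)\le L^4+W(x)+M/L.$$

Now fix all random choices except the value $J$ for the layer of $x$. Write $\Phi_J$ and $W_J$ for $\Phi(x)$ and $W(x)$, allowing also $J=0$. Lowering $J$ by one halves the costs of the arcs with tails in this layer and changes nothing else. Hence $\Phi_{J-1}\ge\Phi_J+W_J/2$. Telescoping and using (2), we get $\sum_{J=1}^sW_J\le2M$. Therefore
$$\mathbb E[D(x)/\mu(x)]\le L^4+2\eta/s+\eta/L.\tag{4}$$

### The stretch

Fix an edge $uv$ of length $\ell$, with $h(u)\le h(v)$ and $v\notin K$. We have
$$d(f(u),f(v))\le\ell+(D(u)+D(v))\,\mathbf 1[f(u)\ne f(v)].$$
We split the expectation of the last term into two parts.

*The event $r(u)\ne r(v)$.* This has probability at most $2\ell/h(v)$. That bound is trivial if $\ell\ge h(v)/2$. Otherwise $h(u)>h(v)/2$, and the probability is at most
$$\frac{\ln(h(v)/h(u))}{\ln L^2}\le\frac{\ell}{h(u)}\le\frac{2\ell}{h(v)}.$$
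The event is independent of $M$, so by (3) it contributes at most $4\ell(1+\eta/L)$.

*The event $r(u)=r(v)$.* Condition on a value of $\theta$ for which it holds, and on all the $J$'s. The arcs $u\to v$ and $v\to u$ both exist, and their costs sum to $\varepsilon=2\ell/\mu(u)$. So a terminal that wins at $u$ by more than $\varepsilon$ also wins at $v$.

Given the shifts of the other terminals, $t$ wins at $u$ when $Z_t$ exceeds some threshold $\tau$. For every $\tau$, an exponential variable of mean $1$ satisfies $\Pr[\tau<Z_t\le\tau+\varepsilon]\le\varepsilon\Pr[Z_t>\tau]$. Thus, conditionally on $\theta$ and the $J$'s,
$$\Pr[f(u)=t\ne f(v)]\le\frac{2\ell}{\mu(u)}\Pr[f(u)=t].$$
Multiply by $d(u,t)$, sum over $t$, and average over the conditioning. The term $D(u)$ contributes at most $2\ell\,\mathbb E[D(u)/\mu(u)]$. The same holds for $v$.

By (4), the stretch is at most
$$5+4L^4+8\eta/s+8\eta/L=O(\log k/\log\log k).\qquad\blacksquare$$

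## 5. Flow sparsifiers

Let $G$ have positive capacities $c$ and $m$ edges. A capacitated graph $H$ on $K$ is a *flow sparsifier of quality $q$* if

- every multicommodity demand between terminals that is feasible in $G$ is feasible in $H$, and
- every demand that is feasible in $H$ can be routed in $G$ with congestion at most $q$.

A convex combination of capacitated graphs on $K$ is formed by combining their capacities.

The next lemma is the transfer principle of Räcke [18] and Andersen and Feige [1], as used in [7]. We prove it by multiplicative weights, with the step size of Garg and Könemann [12].

**Lemma 4.** *Suppose that for all positive lengths $\ell$ on $G$ we can sample, in polynomial time, a retraction $f$ and a graph $H$ on $K$, with each edge $tt'$ of length $d(t,t')$, such that*
$$\mathbb E\,d_H(f(u),f(v))\le\alpha\,\ell(uv)\qquad\text{for all }uv\in E.$$
*Then in expected polynomial time we can find a flow sparsifier of quality $4\alpha$ that is a convex combination of such graphs $H$, suitably capacitated.*

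*Proof.* Given $(\ell,f,H)$, define capacities on $H$ as follows. For each edge $uv$ of $G$, add $c(uv)$ along a shortest $f(u)$–$f(v)$ path in $H$. Every feasible flow between terminals in $G$ then maps to a feasible flow in $H$. The same holds for any convex combination of such graphs, by splitting the flow proportionally.

Conversely, route the capacity of each edge $tt'$ of $H$ along a shortest $t$–$t'$ path in $G$. Let $a_ec(e)$ be the resulting flow on the edge $e$. Then
$$\sum_ea_ec(e)\ell(e)=\sum_{uv\in E}c(uv)\,d_H(f(u),f(v)).$$
Given positive weights $y_e$, take $\ell(e)=y_e/c(e)$. By Markov's inequality, after at most two samples in expectation we find a graph $H$ with
$$\sum_ey_ea_e\le2\alpha\sum_ey_e.\tag{5}$$

Start with $y\equiv1$ and a budget $\Lambda=\lceil\log_2(2m)\rceil/\alpha$. Repeat the following step until the budget is spent. Find $H$ satisfying (5). Give it weight $\lambda$, the smaller of $1/\max_ea_e$ and the remaining budget. Then multiply each $y_e$ by $1+\lambda a_e$.

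By (5), at the end $\sum_ey_e\le m\exp(2\alpha\Lambda)\le2^{4\alpha\Lambda}$. Since $1+x\ge2^x$ on $[0,1]$, every edge satisfies
$$\sum_{\text{steps}}\lambda a_e\le\log_2y_e\le4\alpha\Lambda.$$
So all capacities of the combination with coefficients $\lambda/\Lambda$ can be routed simultaneously in $G$ with congestion $4\alpha$. Hence so can any demand that is feasible in the combination.

Every step but the last doubles some $y_e$, so there are $O(m\log m)$ steps. $\blacksquare$

Applying Lemma 4 to Theorem 2, to the appendix and to Theorem 1, respectively, gives the following.

**Corollary 5.** *In expected polynomial time one can construct flow sparsifiers of the following kinds:*

- *(a) for every $G$, a convex combination of minors of $G$, of quality $O(\log k/\log\log k)$;*
- *(b) for every $G$, a convex combination of trees, of quality $O(\log k)$;*
- *(c) if $G$ is $\beta$-decomposable under all edge lengths, a convex combination of minors of $G$, of quality $O(\beta)$.*

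The quality in (a) was known without the restriction to minors [4, 7, 16]. Part (b) is known [4, 7]. Part (c) improves the bound $O(\beta\log\beta)$ of [7].

## Appendix: trees

We verify the hypothesis of Lemma 4 with $H$ a tree and $\alpha=O(\log k)$. This is the argument of Fakcharoenphol, Rao and Talwar [9], in the terminal form of Gupta, Nagarajan and Ravi [13]. No novelty is claimed.

Order $K$ uniformly at random. Independently draw $\theta$ uniformly from $[0,1)$, and put $r_i=2^{i+\theta}$. Let $p_r(x)$ be the first terminal within distance $r$ of $x$, or $\bot$ if there is none. Two vertices are in the same *level-$i$ cluster* if $p_{r_j}$ agrees on them for all $j\ge i$.

A level-$i$ cluster that contains a terminal has diameter at most $2r_i$. Call its first terminal its *leader*. Join this leader to the leader of the enclosing level-$(i+1)$ cluster if the two differ. Every terminal except the first is joined to exactly one earlier terminal, so we obtain a tree $H$ on $K$. Let $f(x)$ be the leader of the smallest cluster that contains both $x$ and a terminal. This is a retraction.

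Fix an edge $uv$ of length $\ell$. If $f(u)\ne f(v)$, let $i$ be the largest index with $p_{r_i}(u)\ne p_{r_i}(v)$. The common level-$(i+1)$ cluster of $u$ and $v$ contains a terminal, since otherwise $f(u)=f(v)$. In $H$, both $f(u)$ and $f(v)$ are within $\sum_{j\le i+1}2r_j=8r_i$ of its leader. Hence
$$\mathbb E\,d_H(f(u),f(v))\le16\,\mathbb E\sum_ir_i\mathbf 1[p_{r_i}(u)\ne p_{r_i}(v)]=\frac{16}{\ln2}\int_0^\infty\Pr[p_r(u)\ne p_r(v)]\,dr.$$

Number the terminals so that $\delta_j=d(t_j,\{u,v\})$ is nondecreasing. Suppose $p_r(u)\ne p_r(v)$, and let $t_j$ be the first terminal in the random order with $\delta_j\le r$. It is not within $r$ of both ends, so $r\in[\delta_j,\delta_j+\ell)$. It also precedes $t_1,\dots,t_{j-1}$, which for fixed $j$ has probability $1/j$. The integral is therefore at most $\ell\sum_{j\le k}1/j$. $\blacksquare$

## References

1. R. Andersen and U. Feige. Interchanging distance and capacity in probabilistic mappings. arXiv:0907.3631, 2009.
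2. G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. *SIAM J. Comput.* 34, 2004.
3. H.-C. Chang, J. Conroy, W. Eliot, H. Le and Vinayak. Peeling half the onion: embedding $k$-outerplanar graphs into $\ell_1$ and trees with a polynomial distortion (in $k$). arXiv:2610.10888, 2026.
4. M. Charikar, T. Leighton, S. Li and A. Moitra. Vertex sparsifiers and abstract rounding algorithms. FOCS 2010.
5. Q. Chen and W. Zhu. Almost tight hardness of approximation for 0-extension. arXiv:2611.33928, 2026.
6. J. Conroy and A. Filtser. How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs. STOC 2025; arXiv:2504.00278.
7. M. Englert, A. Gupta, R. Krauthgamer, H. Räcke, I. Talgam-Cohen and K. Talwar. Vertex sparsifiers: new results from old techniques. *SIAM J. Comput.* 43, 2014; arXiv:1006.4586.
8. J. Fakcharoenphol, C. Harrelson, S. Rao and K. Talwar. An improved approximation algorithm for the 0-extension problem. SODA 2003.
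9. J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. STOC 2003.
10. A. Filtser, T. Friedrich, D. Issac, N. Kumar, H. Le, N. Mallek and Z. Zeif. Optimal padded decomposition for bounded treewidth graphs. arXiv:2407.12230, 2024.
11. A. Filtser, R. Krauthgamer and O. Trabelsi. Relaxed Voronoi: a simple framework for terminal-clustering problems. SOSA 2019; arXiv:1809.00942.
12. N. Garg and J. Könemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. *SIAM J. Comput.* 37, 2007.
13. A. Gupta, V. Nagarajan and R. Ravi. An improved approximation algorithm for requirement cut. *Oper. Res. Lett.* 38, 2010.
14. J. R. Lee, M. Mendel and M. Moharrami. A node-capacitated Okamura–Seymour theorem. STOC 2013; arXiv:1209.2744.
15. J. R. Lee and A. Naor. Extending Lipschitz functions via random metric partitions. *Invent. Math.* 160, 2005.
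16. K. Makarychev and Y. Makarychev. Metric extension operators, vertex sparsifiers and Lipschitz extendability. FOCS 2010; arXiv:1006.4607.
17. G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
18. H. Räcke. Optimal hierarchical decompositions for congestion minimization in networks. STOC 2008.
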